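\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\title{\bf A short proof of the travelling wave theorem for a degenerate Fisher-KPP equation not in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Herda and Natale have described the travelling waves of the epidemic model $\partial_tI=(1-I)\Delta I+I(1-I)$. None is slower than $2$ and, at each speed $c\geq 2$, one smooth wave coexists with infinitely many saturated ones. We give a short self-contained proof of their theorem, convexity properties and tail estimates included. It rests on three differential identities and on the compactness of the set of slopes that a wave can have at height $\frac12$. The two extreme slopes yield the smooth wave and a rapidly decaying one. A few more lines show that the latter is unique, which had been left open.
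\end{abstract}

\section{Introduction}\label{s:intro}

This note deals with the planar travelling waves of
\begin{equation}\label{edp}
\partial_t I=(1-I)\Delta I+I(1-I),\quad t>0,\ x\in\RR^N,
\end{equation}
in any dimension $N\geq1$. Alfaro, Herda and Natale \cite{Alf-Her-Nat-25} proved that each speed $c\geq2$ carries one wave with values in $(0,1)$, together with infinitely many waves that equal $1$ on a half-line. They also determined the shapes and tails of these waves. Our purpose is to prove their full result in a simpler way.

\medskip

The unknown $I$ is the proportion of infectious individuals in a population without recovery. In the models of Kendall \cite{Ken-65} and Mollison \cite{Mol-72}, infection acts at a distance, so that $\partial_tI=(1-I)\,J*I$ for some contact kernel $J$. When $J$ is symmetric and concentrated, one formally replaces $J*I$ by $I+\Delta I$, in suitable units. This gives \eqref{edp}, whose diffusion vanishes at the stable state $I=1$.

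\medskip

For the classical equation $\partial_tI=\Delta I+I(1-I)$, each speed $c\geq 2$ carries exactly one wave up to translation \cite{Fis-37}, \cite{Kol-Pet-Pis-37}, \cite{Aro-Wei-78}. Degenerate diffusions in divergence form are treated in \cite{San-Mai-94}, \cite{Mal-Mar-03}, by phase plane methods or by reduction to a first order equation. Closer to \eqref{edp} is the family $\partial_tS=S^p(\partial_{xx}S+S)-S$, which $S=1-I$ solves when $p=N=1$. Its waves were classified through Poincar\'e compactification by Ichida \cite{Ich-23} for $p>1$, and by Ichida and Sakamoto \cite{Ich-Sak-23} for $0<p<1$. The latter paper expressly sets the case $p=1$ aside.

\medskip

The only earlier proof of Theorem \ref{th:tw} below that we know is that of \cite{Alf-Her-Nat-25}. It studies the squared slope as a function of the height, which leads to a Cauchy problem that is singular at both ends. The two special waves are built by separate monotone approximations. The minimal speed and the right tails come from four bootstrap iterations and several families of sub- and supersolutions, and the estimates are then transferred back to the profile. Here we work with the profile itself. The four iterations are replaced by the remark that the logarithmic derivative of a wave is eventually monotone, and the two constructions by taking the minimum and the maximum of one compact set.

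\section{Main results}\label{s:results}

We use the notions of solution introduced in \cite{Alf-Her-Nat-25}.

\begin{defi}[Weak solution]\label{defi:weak}
Let $I\leq 1$ belong to $L^\infty(\RR\times\RR^N)\cap L^2_{\rm loc}(\RR,H^1_{\rm loc}(\RR^N))$. We call $I$ a weak solution of \eqref{edp} if, for every $\varphi\in C^1_c(\RR\times\RR^N)$,
\begin{equation}\label{weak}
\int_{\RR\times\RR^N}\Big(I\partial_t\varphi-(1-I)\nabla I\cdot\nabla\varphi+|\nabla I|^2\varphi+I(1-I)\varphi\Big)\,dt\,dx=0.
\end{equation}
\end{defi}

\begin{defi}[Profiles and travelling waves]\label{defi:tw}
A profile is a $C^2$ function $u:(z^*,+\infty)\to(0,1)$, where $z^*\in[-\infty,+\infty)$, with limits $u(z^*)=1$ and $u(+\infty)=0$. It is {\bf saturated} if $z^*$ is finite, and {\bf non-saturated} otherwise. Let $U$ be its extension to $\RR$ by the value $1$. The profile is a travelling wave of speed $c\in\RR$, in the direction $e\in\mathbb S^{N-1}$, if $I(t,x)=U(x\cdot e-ct)$ is a weak solution of \eqref{edp}.
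\end{defi}

Throughout, waves are translated so that $u(0)=\frac12$. For $c\geq2$, we write
$$
\lambda^\pm\coloneqq\frac{c\pm\sqrt{c^2-4}}{2}
$$
for the roots of $\lambda^2-c\lambda+1$. They satisfy $\frac1c<\lambda^-\leq1\leq\lambda^+$.

\begin{theo}[Travelling waves, \cite{Alf-Her-Nat-25}]\label{th:tw}
Every travelling wave of \eqref{edp} has speed $c\geq2$. Conversely, fix $c\geq2$ and $\ep>0$. The waves of speed $c$ have the following properties.
\begin{enumerate}
\item[(i)] Exactly one of them is non-saturated. It satisfies
\begin{alignat}{2}
\tfrac12e^{-\lambda^-z}&\leq u(z)\leq\tfrac12e^{-(\lambda^--\ep)z}&\quad&\text{as }z\to+\infty,\label{tail-below}\\
\tfrac12e^{z/c}&\leq 1-u(z)\leq\tfrac12e^{z/(c+\ep)}&&\text{as }z\to-\infty.\label{tail-left}
\end{alignat}
Moreover $u''<0$ on $(-\infty,z_0)$ and $u''>0$ on $(z_0,+\infty)$, for some $z_0>0$.
\item[(ii)] Infinitely many of them are saturated, and each of these satisfies
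\begin{equation}\label{edge}
1-u(z)\sim-c(z-z^*)\log(z-z^*)\quad\text{as }z\searrow z^*.
\end{equation}
They fall into three types.
\begin{enumerate}
\item[(a)] Infinitely many have $u''<0$ on $(z_1,z_2)$ and $u''>0$ on $(z^*,z_1)\cup(z_2,+\infty)$, for some $z^*<z_1<0<z_2$. All of these satisfy \eqref{tail-below}.
\item[(b)] Exactly one has $u''(0)=0$ and $u''>0$ elsewhere. It satisfies \eqref{tail-below}.
\item[(c)] Infinitely many have $u''>0$ on $(z^*,+\infty)$. Among these, infinitely many satisfy
\begin{equation}\label{tail-heavy}
\tfrac12e^{-(\lambda^-+\ep)z}\leq u(z)\leq\tfrac12e^{-(\lambda^--\ep)z}\quad\text{as }z\to+\infty,
\end{equation}
and at least one other satisfies
\begin{equation}\label{tail-light}
\tfrac12e^{-(\lambda^++\ep)z}\leq u(z)\leq\tfrac12e^{-\lambda^+z}\quad\text{as }z\to+\infty.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theo}

An inequality ``as $z\to\pm\infty$'' holds beyond a threshold that may depend on the wave and on $\ep$. In \cite{Alf-Her-Nat-25} the prefactors are unspecified constants; the proof below allows $\frac12$ for all of them.

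Two questions are left open in \cite{Alf-Her-Nat-25}: how many waves satisfy \eqref{tail-light}, and whether, for $c>2$, the other saturated waves may also be negligible at $+\infty$ compared with the non-saturated one. Both are answered by the next statement, which is not needed for the theorem.

\begin{prop}[A single light tail]\label{prop:light}
Let $c\geq2$. Exactly one wave of speed $c$ satisfies \eqref{tail-light}. For each of the others there is $K>0$ such that, as $z\to+\infty$,
$$
u(z)\sim Ke^{-\lambda^-z}\ \text{ if }c>2,\qquad u(z)\sim Kze^{-z}\ \text{ if }c=2.
$$
\end{prop}

Our tools are classical: Li\'enard's change of variables \cite{Lie-28}, the Riccati equation for a logarithmic derivative \cite[Chapter XI]{Har-64}, trapping regions bounded by straight lines as in \cite{Had-Rot-75}, \cite{Aro-Wei-78}, and shooting \cite{Has-McL-12}. From \cite{Alf-Her-Nat-25} we keep the idea of labelling the waves by their slope at height $\frac12$, and the threshold slope between the three types. The statements of Lemmas \ref{lem:a-priori} and \ref{lem:equiv} are essentially there too, as are the monotonicity argument in the former, the integration leading to \eqref{edge}, and the idea behind Lemma \ref{lem:unique}. No result of that paper is assumed.

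\medskip

Section \ref{s:tw} contains the proofs. We derive the identities in subsection \ref{ss:reaching} and use them to describe an arbitrary wave in subsection \ref{ss:boundary}. The set of admissible slopes is studied in subsection \ref{ss:Cauchy}, and subsection \ref{ss:end} concludes.

\section{Travelling wave solutions}\label{s:tw}

The equation for the profile is
\begin{equation}\label{ode}
(1-u)u''+cu'+u(1-u)=0.
\end{equation}
We only consider solutions with $u<1$, and these are smooth. Dividing by $1-u$ gives our first identity, the Li\'enard form of \eqref{ode}:
\begin{equation}\label{lienard}
V'=-u,\qquad\text{where } V\coloneqq u'-c\log(1-u).
\end{equation}

\begin{lem}[A priori facts]\label{lem:a-priori}
If a profile solves \eqref{ode} for some $c\in\RR$, then
\begin{equation}\label{slope}
0<-u'<-c\log(1-u)\quad\text{on }(z^*,+\infty).
\end{equation}
In particular $c>0$.
\end{lem}

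\begin{proof}
At a critical point $u''=-u<0$, so $u$ has no local minimum. If $u'(z)\geq0$ at some point, then $u<u(z)$ just to the left of $z$, and $u(z^*)=1$ forces a local minimum in $(z^*,z)$. Hence $u'<0$. Next, $V$ decreases, so it has a limit at $+\infty$, possibly infinite. This is also the limit of $u'$, so it is zero because $u$ is bounded. Hence $V>0$.
\end{proof}

\begin{lem}[Equivalent formulations]\label{lem:equiv}
A profile is a travelling wave of speed $c$ if and only if it solves \eqref{ode} on $(z^*,+\infty)$.
\end{lem}

\begin{proof}
In the open set $\{x\cdot e-ct>z^*\}$ the function $I$ is $C^2$, so testing \eqref{weak} there gives \eqref{ode}. Conversely, assume \eqref{ode}. By \eqref{slope},
$$
\int_{z^*}^{+\infty}u'^2\,dz\leq-c\int_0^1\log(1-r)\,dr=c,\qquad (1-u)u'\to0\ \text{ as }z\to z^*.
$$
Thus $U\in H^1_{\rm loc}(\RR)$, and $F\coloneqq(1-U)U'$ extends continuously to $\RR$. Away from $z^*$ we have
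$$
F'+cU'+U'^2+U(1-U)=0,
$$
so $F'$ is locally integrable and $F\in W^{1,1}_{\rm loc}(\RR)$. We may therefore integrate by parts in the first two terms of \eqref{weak}. The integrand becomes $\big(cU'+F'+U'^2+U(1-U)\big)\varphi$, which vanishes almost everywhere.
\end{proof}

From now on $c>0$, and a \emph{wave} is a profile that solves \eqref{ode} and has $u(0)=\frac12$.

\subsection{Reaching two first order equations}\label{ss:reaching}

Let $u$ be any solution of \eqref{ode} with $u(0)=\frac12$. Where $u>0$, the decay rate $q\coloneqq-u'/u$ solves the Riccati equation
\begin{equation}\label{riccati}
q'=q^2-\frac{cq}{1-u}+1.
\end{equation}
Hence $q'=1$ when $q=0$. If $c\geq2$, then also $q'<q^2-cq+1\leq0$ when $q\in[\lambda^-,\lambda^+]$. This has the following consequence.
\begin{enumerate}
\item[(T)] Let $c\geq2$ and $\lambda\in[\lambda^-,\lambda^+]$. If $0<q\leq\lambda$ at some point, this remains true to the right of that point for as long as $u>0$.
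\end{enumerate}

Differentiating \eqref{ode} gives a linear first order equation for $u''$, namely
$$
(Eu'')'=E\,\frac{(2u-1)u'}{1-u},\qquad\text{where } E(z)\coloneqq\exp\int_0^z\frac{c-u'}{1-u}>0.
$$
Its right hand side has a known sign.
\begin{enumerate}
\item[(C)] On any interval containing $0$ on which $u'<0$, the function $Eu''$ is strictly decreasing for $z\leq0$ and strictly increasing for $z\geq0$.
\end{enumerate}
Note finally that, by \eqref{ode},
\begin{equation}\label{sign}
u''=u\Big(\frac{cq}{1-u}-1\Big),\qquad\text{and in particular}\quad u''(0)=c\Big(q(0)-\frac1{2c}\Big).
\end{equation}

\subsection{Boundary behaviors of a wave}\label{ss:boundary}

We first obtain the minimal speed and the decay rates at once.

\begin{lem}[Behavior on the right]\label{lem:right}
If $u$ is a wave, then $c\geq2$ and one of the following holds.
\begin{enumerate}
\item[(i)] The wave is \emph{slowly decaying}: $q<\lambda^+$ somewhere in $[0,+\infty)$, and $q(+\infty)=\lambda^-$.
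\item[(ii)] The wave is \emph{rapidly decaying}: $q\geq\lambda^+$ on $[0,+\infty)$, and $q(+\infty)=\lambda^+$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q>0$. At a zero of $q'$, differentiating \eqref{riccati} gives $q''=-cqu'/(1-u)^2>0$. So $q'$ vanishes at most once, and $q$ has a limit $\ell\in[0,+\infty]$ at $+\infty$. If $\ell=+\infty$, then $(1/q)'\to-1$ by \eqref{riccati}, which is impossible for a positive function. So $\ell$ is finite and $q'\to\ell^2-c\ell+1$, which must be zero. Therefore $c\geq2$ and $\ell\in\{\lambda^-,\lambda^+\}$.

If $q\geq\lambda^+$ on $[0,+\infty)$, then $\ell=\lambda^+$. If $q(z)<\lambda^+$ for some $z\geq 0$, then (T) gives $\ell\leq\max(q(z),\lambda^-)$, whence $\ell=\lambda^-$.
\end{proof}

\begin{lem}[Shape]\label{lem:shape}
A non-saturated wave has $q(0)<\frac1{2c}$, and $u''$ has the signs stated in Theorem \ref{th:tw} $(i)$. For a saturated wave, $u''$ has the signs of type $(a)$, $(b)$ or $(c)$ according as $q(0)$ is less than, equal to, or greater than $\frac1{2c}$.
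\end{lem}

\begin{proof}
By (C), $u''$ has a constant sign near each end of $(z^*,+\infty)$. Since $u$ is bounded and decreasing, this sign is positive near $+\infty$, and it is negative near $z^*$ if $z^*=-\infty$. If $z^*$ is finite, then $V$ is bounded near $z^*$ by \eqref{lienard}, so that
\begin{equation}\label{near-edge}
u'\sim c\log(1-u)\to-\infty\quad\text{as }z\searrow z^*.
\end{equation}
This excludes concavity near $z^*$, so the sign there is positive. In view of (C), the signs of $u''$ at the two ends and at $0$ determine its sign everywhere. We conclude by \eqref{sign}.
\end{proof}

\begin{lem}[Behavior on the left]\label{lem:left}
A non-saturated wave satisfies \eqref{tail-left}, and a saturated wave satisfies \eqref{edge}.
\end{lem}

\begin{proof}
Put $w\coloneqq1-u$. In the non-saturated case, integrating \eqref{lienard} over $(z,0)$ gives
$$
c\log(2w(z))=u'(z)-u'(0)-\int_z^0u,\qquad z\leq0.
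$$
By concavity, $0\leq u'(z)-u'(0)\leq-u'(0)$. Thus the right hand side is at least $z$, and it is equivalent to $z$ as $z\to-\infty$. This proves \eqref{tail-left}.

In the saturated case, \eqref{near-edge} reads $w'\sim c|\log w|$. Hence, as $z\searrow z^*$,
$$
\Big(\frac{w}{|\log w|}\Big)'=\frac{w'}{|\log w|}\Big(1+\frac1{|\log w|}\Big)\to c,
\qquad\text{so}\quad \frac{w}{|\log w|}\sim c(z-z^*).
$$
Taking logarithms shows that $\log w\sim\log(z-z^*)$, and \eqref{edge} follows.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
For a given speed, there is at most one non-saturated wave.
\end{lem}

\begin{proof}
For a wave, write $q=Q(u)$. Then \eqref{riccati} becomes $rQ'(r)=\frac c{1-r}-Q-\frac1Q$ on $(0,1)$. For any two waves, $D\coloneqq Q_1-Q_2$ thus solves
\begin{equation}\label{difference}
rD'=\Big(\frac1{Q_1Q_2}-1\Big)D.
\end{equation}
If both are non-saturated, they are concave on $(-\infty,0]$, so \eqref{sign} gives $0<Q_i\leq\frac{1-r}c<1$ on $[\frac12,1)$. On this interval $|D|$ is then nondecreasing, and it tends to $0$ as $r\to1$. So $D(\frac12)=0$, and the two waves have the same Cauchy data at $z=0$.
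\end{proof}

\subsection{A Cauchy problem}\label{ss:Cauchy}

Fix $c\geq2$. For $a\in\RR$, let $u_a$ be the maximal solution of \eqref{ode}, in the region $u<1$, with
$$
u_a(0)=\tfrac12,\qquad u_a'(0)=-\tfrac a2,\qquad\text{so that } q(0)=a.
$$
Every wave is one of the $u_a$, and we set
$$
A\coloneqq\{a\in\RR:\ u_a\text{ is a wave}\}.
$$
Besides uniqueness, we use two standard facts about this regular problem \cite[Chapters II and V]{Har-64}. At a finite end of its interval of existence, $(u_a,u_a')$ leaves every compact subset of $(-\infty,1)\times\RR$. If $u_a$ exists on a compact interval, then so does $u_b$ for $b$ near $a$, and $u_b\to u_a$ in $C^2$ on that interval as $b\to a$.

\begin{lem}[Compactness]\label{lem:compact}
We have $a\in A$ if and only if $u_a\geq0$ and $u_a'\leq0$ on the whole interval of existence. The set $A$ is compact.
\end{lem}

\begin{proof}
Waves satisfy both inequalities. Conversely, suppose that $u=u_a$ satisfies them on its interval of existence $(z^*,\omega)$. A zero of $u$ would be double and force $u\equiv0$, so $u>0$. Since $|V'|\leq1$, the slope $u'=V+c\log(1-u)$ is bounded on any bounded interval where $u$ stays away from $1$. Hence $\omega=+\infty$, and $u(z^*)=1$ if $z^*$ is finite. If $z^*=-\infty$, then $V'\leq-\frac12$ on $(-\infty,0]$, so $-c\log(1-u)\geq V\to+\infty$ at $-\infty$, and again $u(z^*)=1$. Last, $u(+\infty)>0$ would give $u'\leq V\to-\infty$ at $+\infty$, contradicting $u>0$. Thus $u$ is a wave.

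If one of the two inequalities fails at some point, it still fails there for nearby values of $a$. So $A$ is closed. By \eqref{slope} at $z=0$, it is contained in $(0,2c\log2)$.
\end{proof}

The next lemma recognizes a wave from a bounded piece of it.

\begin{lem}[A criterion]\label{lem:criterion}
Suppose that $u=u_a$ exists on $[z_-,z_+]$, where $z_-\leq0\leq z_+$, that $u>0$ and $u'<0$ on this interval, and that
$$
u''(z_-)\geq0,\qquad q(z_+)\leq\lambda^+.
$$
Then $a\in A$. In particular,
\begin{enumerate}
\item[(i)] $[\frac1{2c},\lambda^+]\subset A$;
\item[(ii)] if $u_a$ is a saturated, slowly decaying wave, then $a$ is an interior point of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
To the right of $z_+$, as long as $u>0$, (T) gives $u'<0$ and $u(z)\geq u(z_+)e^{-\lambda^+(z-z_+)}$. So $u$ never vanishes there. To the left of $z_-$, as long as $u'<0$, (C) gives $u''>0$, hence $u'\leq u'(z_-)<0$. So $u'$ never vanishes there. Thus $u>0$ and $u'<0$ everywhere, and Lemma \ref{lem:compact} applies.

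For $(i)$, take $z_-=z_+=0$ and use \eqref{sign}. For $(ii)$, Lemmas \ref{lem:right} and \ref{lem:shape} provide $z_-\leq0\leq z_+$ with $u''(z_-)>0$ and $q(z_+)<\lambda^+$. All the inequalities in the criterion are then strict, so they persist for nearby values of $a$.
\end{proof}

\subsection{Conclusion}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{th:tw}]
Speeds $c<2$ are excluded by Lemmas \ref{lem:a-priori}, \ref{lem:equiv} and \ref{lem:right}. Let $c\geq2$. By Lemmas \ref{lem:compact} and \ref{lem:criterion} $(i)$, the set $A$ has a minimum and a maximum, and
$$
a_{\min}\leq\tfrac1{2c}<\lambda^-\leq\lambda^+\leq a_{\max}.
$$
Every wave with $a<\lambda^+$ is slowly decaying. We now apply Lemma \ref{lem:criterion} $(ii)$ three times.
\begin{itemize}
\item The wave $u_{a_{\min}}$ is slowly decaying and $a_{\min}$ is not interior to $A$, so it is non-saturated. All the other waves are saturated, by Lemma \ref{lem:unique}.
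\item The wave $u_{a_{\max}}$ is saturated and $a_{\max}$ is not interior to $A$, so it is rapidly decaying.
\item The wave $u_{1/(2c)}$ is saturated, by Lemma \ref{lem:shape}, and slowly decaying. So $\frac1{2c}$ is interior to $A$, and $A\cap(a_{\min},\frac1{2c})$ is infinite.
\end{itemize}
By Lemma \ref{lem:shape}, the slopes in $A\cap(a_{\min},\frac1{2c})$ give the waves of type $(a)$, the slope $\frac1{2c}$ gives the only wave of type $(b)$, and the larger slopes in $A$ give those of type $(c)$. That lemma also gives the shape of $u_{a_{\min}}$, and Lemma \ref{lem:left} gives \eqref{tail-left} and \eqref{edge}.

The right tails follow from Lemma \ref{lem:right} and the formula
$$
u(z)=\tfrac12\exp\Big(-\int_0^zq\Big).
$$
A slowly decaying wave has $q\to\lambda^-$, hence satisfies \eqref{tail-heavy}. This covers the infinitely many waves of type $(c)$ with $\frac1{2c}<a<\lambda^+$. If $a\leq\frac1{2c}$, then (T) also gives $q\leq\lambda^-$ on $[0,+\infty)$, whence \eqref{tail-below}. Finally $u_{a_{\max}}$ has $q\geq\lambda^+$ on $[0,+\infty)$ and $q\to\lambda^+$, whence \eqref{tail-light}.
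\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
For two rapidly decaying waves, $Q_i\geq\lambda^+\geq1$ on $(0,\frac12]$. By \eqref{difference}, $|D|$ is nonincreasing on this interval, and it tends to $0$ as $r\to0$. So $D(\frac12)=0$, and $u_{a_{\max}}$ is the only rapidly decaying wave.

Any other wave is slowly decaying. For such a wave, \eqref{ode} shows that
$$
m\coloneqq e^{\lambda^-z}(u'+\lambda^+u)=e^{\lambda^-z}u\,(\lambda^+-q)
\qquad\text{satisfies}\qquad
m'=e^{\lambda^-z}\,\frac{cqu^2}{1-u}>0.
$$
The function $m$ is positive somewhere, and $m'$ is integrable at $+\infty$ by \eqref{tail-heavy} with $\ep<\lambda^-/2$. So $m$ tends to some $M\in(0,+\infty)$. If $c>2$, then $e^{\lambda^-z}u\to M/(\lambda^+-\lambda^-)$. If $c=2$, then $m=(e^zu)'$ and $u\sim Mze^{-z}$. In both cases the upper bound in \eqref{tail-light} fails, whatever the prefactor.
\end{proof}

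\end{document}
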